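# Non-contractible cycles and the critical point of percolation on high-dimensional tori, cylinders and slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the critical point of $\mathbb Z^d$, percolation on the high-dimensional cubic torus behaves like the critical Erdős–Rényi graph. We determine the effect of periodic boundary conditions of arbitrary shape. Let $d\ge 11$, let $\Lambda$ be a sublattice of $\mathbb Z^d$ of any rank, and define a length $\ell$ by
$$\ell^2\sum_{u\in\Lambda,\ 0<|u|\le\ell}|u|^{4-d}\asymp1 .$$
We prove, uniformly in $\Lambda$, that the susceptibility of $\mathbb Z^d/\Lambda$ at $p_c(\mathbb Z^d)$ has order $\ell^2$. Whenever the quotient has a phase transition, we prove that $p_c(\mathbb Z^d/\Lambda)-p_c(\mathbb Z^d)$ has order $\ell^{-2}$. This includes quotients of dimension two to six, to which mean-field theory does not apply.

We deduce the optimal rate in Schramm's locality problem at $\mathbb Z^d$, and a necessary and sufficient condition on the shape of a torus for its largest critical cluster to have the Erdős–Rényi order $V^{2/3}$. The main new tool is an inequality which bounds the loss of susceptibility under a quotient from below by a count of non-contractible cycles.

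## 1 Introduction and results

Percolation on the cubic torus $(\mathbb Z/r\mathbb Z)^d$ in high dimensions is by now well understood. Write $V$ for its volume. Borgs, Chayes, van der Hofstad, Slade and Spencer [7] found a window of width $V^{-1/3}$ in which the largest cluster has order $V^{2/3}$. Heydenreich and van der Hofstad [17] placed $p_c(\mathbb Z^d)$ inside this window, and Hutchcroft, Michta and Slade [21] gave a second proof. Van der Hofstad and Sapozhnikov [18] showed that the long cycles of large critical clusters, which include the non-contractible ones, resemble the cycles of the Erdős–Rényi graph. Recently Blanc-Renaudie and Nachmias [6] proved that the cluster sizes have the Erdős–Rényi scaling limit.

These results concern a single shape. If some sides are much longer than the others, or infinite, then the graph is high-dimensional on small scales and may be low-dimensional on large ones. Much less is known in this case.

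The basic example is the periodic slab $\mathbb Z^k\times(\mathbb Z/r\mathbb Z)^{d-k}$ with $2\le k<d$. Its critical point tends to $p_c(\mathbb Z^d)$ by the theorem of Grimmett and Marstrand [15]. This is the prototype of Schramm's locality conjecture, proved for abelian groups by Martineau and Tassion [23] and in general by Easo and Hutchcroft [12]. The critical point of the slab is also strictly larger than $p_c(\mathbb Z^d)$, by the solution of Martineau and Severo [22] to a question of Benjamini and Schramm [5]. Quantitative versions of these arguments exist (see [10, 22]), but the resulting bounds are far apart.

In this paper we find the order of the gap, for all quotients of $\mathbb Z^d$ by translations at once.

### 1.1 Percolation in high dimensions

We work with nearest-neighbor Bernoulli bond percolation. The symbol $p_c$ always means $p_c(\mathbb Z^d)$. On $\mathbb Z^d$, put $\tau_p(x)=\mathbb P_p(0\leftrightarrow x)$ and $\chi(p)=\sum_x\tau_p(x)$. Let $|x|$ be the supremum norm, $\langle x\rangle=1+|x|$, and $Q_L=\{x\in\mathbb Z^d:|x|\le L\}$. Our hypothesis is that of [18, 21]:
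$$d>6\qquad\text{and}\qquad \tau_{p_c}(x)\asymp\langle x\rangle^{2-d}.\tag{1.1}$$
It holds for all $d\ge11$ by [13, 16], and it is expected for all $d>6$. Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $d$.

### 1.2 Main results

Let $\Lambda\ne\{0\}$ be a subgroup of $\mathbb Z^d$, and put $r=\min\{|u|:u\in\Lambda\setminus\{0\}\}$. We always take $r\ge3$. Then $G=\mathbb Z^d/\Lambda$ is a simple graph of degree $2d$, and the projection $\pi:\mathbb Z^d\to G$ is a covering map.

Write $\mathcal C_G$, $\tau_{G,p}$ and $\chi_G(p)$ for the cluster of the origin, the two-point function and the susceptibility on $G$. Let $\|x\|=\|\pi x\|=\min_{u\in\Lambda}|x+u|$. Define
$$b(L)=\sum_{u\in\Lambda,\ 0<|u|\le L}|u|^{4-d},\qquad \ell=\ell(\Lambda)=\min\{L\in\mathbb N: L^2b(L)\ge1\}.\tag{1.2}$$

**Theorem 1.1 (Shift of the critical point).** *Under (1.1), for every $\Lambda$ of rank at most $d-2$,*
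$$p_c(G)-p_c\asymp\ell^{-2}.$$

For larger rank, $G$ is finite or one-dimensional and has no phase transition. The next theorem covers these cases too.

**Theorem 1.2 (Susceptibility and correlation length).** *Under (1.1), the following hold for every $\Lambda$.*

*(a) For all $p\in[0,p_c]$, $\ \chi_G(p)\asymp(p_c-p+\ell^{-2})^{-1}$.*

*(b) If $G$ is infinite, then $\ \chi_G(p_c)^{-1}\sum_{y\in G}\|y\|^2\tau_{G,p_c}(y)\asymp\ell^2$.*

For $G=\mathbb Z^k\times(\mathbb Z/r\mathbb Z)^{d-k}$ and $L\ge r$ we have $b(L)\asymp r^{4-d}\sum_{1\le j\le L/r}j^{3-k}$. Hence
$$\ell^{-2}\asymp\begin{cases}r^{-2(d-k)/(6-k)}&0\le k\le3,\\ r^{4-d}\log r&k=4,\\ r^{4-d}&5\le k\le d-1.\end{cases}\tag{1.3}$$
For $k=0$ this is the known scale $V^{-1/3}$. For $k=1$, the critical cylinder has correlation length of order $r^{(d-1)/5}$, much larger than its circumference. For $k\ge2$, (1.3) is the shift of the critical point of the periodic slab.

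We next turn to arbitrary transitive graphs that are close to $\mathbb Z^d$.

**Theorem 1.3 (Optimal rate of locality).** *Under (1.1), there is $\rho_0<\infty$ with the following property. Let $H\not\cong\mathbb Z^d$ be an infinite connected transitive graph with $p_c(H)<1$. Let $\rho$ be the largest radius at which the rooted balls of $H$ and $\mathbb Z^d$ are isomorphic. If $\rho\ge\rho_0$, then*
$$c\,\rho^{-(d-4)}\le p_c(H)-p_c\le C\rho^{-(d-2)/2}.$$
*Both orders are attained.*

Finally, we characterize the tori that have random graph asymptotics at $p_c$. Let $\mathcal C_{\max}$ denote a largest cluster.

**Theorem 1.4 (Tori of arbitrary shape).** *Under (1.1), every finite quotient with $V$ vertices satisfies $\ell^6\le CV$. For a sequence of finite quotients with $V\to\infty$, the following hold at $p=p_c$.*

*(a) If $\liminf\ell^6/V>0$, then $|\mathcal C_{\max}|V^{-2/3}$ and its reciprocal are tight.*

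*(b) If $\ell^6/V\to0$, then $|\mathcal C_{\max}|V^{-2/3}\to0$ in probability.*

For example, consider the torus with $d-1$ sides $r$ and one side $m\ge r$. Here $\ell\asymp\min(r^{(d-1)/5},V^{1/6})$, so case (a) holds exactly when $m=O(r^{(d-1)/5})$.

### 1.3 A related result on non-contractible cycles

A *trail* is a walk with no repeated edge, and a *path* is a walk with no repeated vertex. The *displacement* of a walk in $G$ is the difference between the last and first points of any lift to $\mathbb Z^d$. A cycle is *non-contractible* if its displacement is non-zero.

The *beads* of a finite cluster are the components left after deleting all its bridges. Beads and bridges form a tree. Therefore all open paths from $y$ to $y'$ pass through the same beads, with the same entry and exit vertices. Call a bead *winding* if it contains a non-contractible cycle. Let $W(y,y')$ be the number of winding beads on the way from $y$ to $y'$, and put $W(y,y')=0$ if the two points are not connected.

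**Theorem 1.5 (Cycles lower the susceptibility).** *In every dimension, for every $\Lambda$ and every $p<p_c$,*
$$\chi(p)-\chi_G(p)\ \ge\ \sum_{y\in G}\mathbb E_pW(0,y).$$

### 1.4 Discussion

**The mechanism.** A bead with displacement $u$ consists of two connections and has weight about $\tau*\tau(u)\asymp|u|^{4-d}$. A connection at scale $L$ has about $L^2$ beads, of which about $L^2b(L)$ wind. So $\ell$ is the scale at which a typical connection starts to contain non-contractible cycles. Below this scale, clusters in $G$ look like clusters in $\mathbb Z^d$. Theorem 1.5 shows that they cannot continue to do so far above it. We never need to describe the critical phase of $G$ itself.

**Earlier work.** The closest analogue that we know is range-$R$ percolation on $\mathbb Z^k$ as $R\to\infty$. For $2\le k\le6$, the order of the correction to its mean-field critical point was found by Frei and Perkins [14], Hong [19] and Qiu [25]. The orders for $k\le4$ correspond to (1.3), with the degree in place of the cross-section. There the reference model is a branching random walk, and the inverse degree is a small parameter. Here the reference model is percolation on $\mathbb Z^d$, whose local interactions remain of order one. The exponents for $k\le3$ are also those suggested by the zero-mode heuristic of finite-size scaling [9].

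Our upper bound on $p_c(G)$ is a block construction in the tradition of [8, 19, 25]. Keeping clusters apart by an open triangle diagram is an idea from [2, 3]. Other borrowed arguments are credited where they occur.

**Open problems.** We obtain orders of magnitude and no limiting constants. For slabs with $k\ge5$, we expect the shift to be asymptotic to $\kappa_d\sum_{u\in\Lambda\setminus\{0\}}|u|_2^{4-d}$ for a constant $\kappa_d$. It would also be interesting to describe the phase transition of the tori in Theorem 1.4(b).

**Organization.** Section 2 contains preliminary estimates. Section 3 proves Theorem 1.1 subject to Theorem 1.5. Section 4 proves Theorem 1.2, and Section 5 proves Theorems 1.3 and 1.4. Section 6 proves Theorem 1.5. Hypothesis (1.1) is in force except in Sections 2.1 and 6.

## 2 Preliminary results

### 2.1 Comparing the quotient and the lattice

Let $t_p(x)$ be the probability that $G$ contains an open trail from $0$ with displacement $x$. Put $B(p)=\sum_{u\in\Lambda\setminus\{0\}}\tau_p*\tau_p(u)$. Part (a) of the next lemma is a case of McDiarmid's comparison principle [24]. Parts (b) and (c) follow [5] and [17].

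**Lemma 2.1 (Lifting).**

*(a) Consider any family of trails in $G$ starting at $0$. The probability that one of them is open is at most the probability that one of their lifts from $0$ is open in $\mathbb Z^d$. In particular,*
$$t_p(x)\le\tau_p(x),\qquad \tau_{G,p}(\pi x)\le\sum_{u\in\Lambda}\tau_p(x+u).\tag{2.1}$$

*(b) If $\Lambda'\subseteq\Lambda$ is a subgroup, possibly $\{0\}$, then $|\mathcal C_G|$ is stochastically dominated by the size of the cluster of the origin in $\mathbb Z^d/\Lambda'$.*

*(c) For $p<p_c$, $\ \chi(p)-\chi_G(p)\le\chi(p)^2B(p)$.*

*Proof.* (a) We may take the family to be finite. Start with the configuration on $\mathbb Z^d$ in which all lifts of an edge of $G$ carry the state of that edge. Treat the relevant edges of $G$ one at a time, replacing the common state of the lifts by independent states.

A lifted trail uses at most one lift of the edge being treated. So, given all other states, the event either holds regardless, or says that at least one of $j\ge0$ specified lifts is open. In the second case its probability changes from $p\mathbf 1_{\{j\ge1\}}$ to $1-(1-p)^j$, which is no smaller.

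(b) We describe the case $\Lambda'=\{0\}$; the general case is identical. Start with $A=\{0\}$. Repeatedly examine, in breadth-first order, an unexamined edge $\{v,w\}$ with $v\in A$ and $w\notin A+\Lambda$. If it is open, add $w$ to $A$. The map $\pi$ stays injective on $A$, and the examined edges have distinct projections. The projected process is therefore an exploration of a cluster in $G$, and the final set $\pi(A)$ has the law of $\mathcal C_G$.

(c) Suppose that $0\leftrightarrow y$ and that $y$ is not in the final set $A$. On an open path from $0$ to $y$, let $v$ be the last vertex in $A$ and $w$ the next vertex. The edge $\{v,w\}$ was never examined, so $w+u\in A$ for some $u\in\Lambda\setminus\{0\}$. Using the open spanning tree of $A$, we find a vertex $z$ for which
$$\{0\leftrightarrow z\}\circ\{z\leftrightarrow w\}\circ\{z\leftrightarrow w+u\}\circ\{w\leftrightarrow y\}$$
occurs. Apply the BK inequality and sum over $z,w,u,y$. ∎

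### 2.2 Previous results

**Theorem 2.2 (Known estimates).**

*(i) [21, Theorem 1.1] For $0<p\le p_c$, $\ \tau_p(x)\le C\langle x\rangle^{2-d}\exp(-c(p_c-p)^{1/2}|x|)$.*

*(ii) [3] On $\mathbb Z^d$ at $p_c$, the cluster of the origin has at least $m$ vertices with probability at most $Cm^{-1/2}$. By Lemma 2.1(b), the same holds on $G$ for all $p\le p_c$.*

*(iii) [2] On a transitive graph of degree $2d$, the inverse susceptibility is a $2d$-Lipschitz function of $p\in[0,1]$, with $1/\infty=0$. The second moment of the cluster size is at most the cube of the susceptibility. On $\mathbb Z^d$, $\chi(p)\asymp(p_c-p)^{-1}$ for $p<p_c$.*

*(iv) [18, Theorem 1.5(a)] For all integers $n\ge1$, $\ \sum_{|w|=n}\mathbb P_{p_c}(0\leftrightarrow w\text{ in }Q_n)\le C$.*

Russo's formula and the BK inequality give
$$\tau_{p_c}(x)-\tau_p(x)\le(p_c-p)\sum_{v\sim w}\tau_{p_c}(v)\tau_{p_c}(x-w)\le C(p_c-p)\langle x\rangle^{4-d}.$$
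We can therefore fix a small $\alpha\in(0,p_c/2)$ such that the parameters
$$p_L=p_c-\alpha L^{-2},\qquad L\ge1,$$
satisfy
$$\tau_{p_L}(x)\ge cL^{2-d}\ \text{ for }x\in Q_{10L},\qquad \chi(p_L)\asymp L^2.\tag{2.2}$$
By (i), the triangle inequality in the exponent, and the usual convolution bound for powers, there is $c_0>0$ such that
$$\tau_{p_L}^{*j}(x)\le C\langle x\rangle^{2j-d}e^{-2c_0|x|/L},\qquad j=1,2,3.\tag{2.3}$$

### 2.3 Lattice points and diagrams

Let $n(L)=|\Lambda\cap Q_L|$.

**Lemma 2.3 (Lattice points).** *Let $\lambda\ge1$ and $L\ge r$.*

*(a) $n(\lambda L)\le C\lambda^dn(L)$, $\ n(L)\le C(L/r)^{\operatorname{rank}\Lambda}$, and $b(\lambda L)\le C\lambda^db(L)$.*

*(b) $b(\ell)\asymp\ell^{-2}$ and $r\le\ell\le Cr^{(d-4)/2}$. Moreover $\ell/r\to\infty$ as $r\to\infty$, uniformly in $\Lambda$.*

*(c) Either $n(\ell)\le C(\ell/r)^{d-6}$, or $n(\lambda\ell)\ge c\lambda^{d-5}n(\ell)$ for all $\lambda\ge1$.*

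*Proof.* (a) Cover $Q_{\lambda L}$ by $C\lambda^d$ cubes of diameter $L$. Each contains at most $n(L)$ points of $\Lambda$. The second bound is a packing bound in the span of $\Lambda$. Since $n(L)\ge3$, we have
$$L^{4-d}n(L)\le2b(L).\tag{2.4}$$
Thus $b(\lambda L)-b(L)\le L^{4-d}n(\lambda L)\le C\lambda^db(L)$.

(b) The bounds $r\le\ell\le Cr^{(d-4)/2}$ hold because $b$ vanishes below $r$ and $b(r)\asymp r^{4-d}$. If $\ell=r$, then $\ell^2b(\ell)\le Cr^{6-d}\le C$. Otherwise $b(\ell)\le Cb(\ell-1)\le C\ell^{-2}$. The last claim follows from $1\le\ell^2b(\ell)\le C(\ell/r)^{d+2}r^{6-d}$.

(c) Let $E$ be the span of $\Lambda\cap Q_\ell$. If $\dim E\le d-6$, apply the packing bound in $E$.

Suppose that $\dim E\ge d-5$. We may take $\lambda\ge2d+2$. Rounding coordinates in a basis chosen from $\Lambda\cap Q_\ell$ shows that every point of $E$ is within distance $d\ell$ of $\Lambda$. The set $E\cap[-\lambda\ell/2,\lambda\ell/2]^d$ contains at least $c\lambda^{d-5}$ points at mutual distances larger than $(2d+2)\ell$. Move each to a nearest point of $\Lambda$. The translates of $\Lambda\cap Q_\ell$ by the resulting points are disjoint subsets of $\Lambda\cap Q_{\lambda\ell}$. ∎

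For $L,R\ge1$, define
$$T(L)=\sum_{u\in\Lambda\setminus\{0\}}|u|^{6-d}e^{-c_0|u|/L},\qquad \nabla_R(L)=\sup_{x\in\mathbb Z^d}\ \sum_{u\in\Lambda:\ |x+u|\ge R}\tau_{p_L}^{*3}(x+u).$$

**Lemma 2.4 (Diagrams).** *We have $B(p_\ell)\le C\ell^{-2}$ and $\nabla_R(L)\le C(R^{6-d}+T(L))$. If $L\le\ell$, then $T(L)\le CL^2/\ell^2$.*

*Proof.* By Lemma 2.3(a), for each fixed $c>0$ and all $L\ge r$,
$$\sum_{u\in\Lambda}e^{-c|u|/L}\le Cn(L).\tag{2.5}$$
Together with (2.4), this gives
$$\sum_{u\in\Lambda\setminus\{0\}}|u|^{4-d}e^{-c|u|/\ell}\le b(\ell)+C\ell^{4-d}n(\ell)\le C\ell^{-2}.$$
The bound on $B$ now follows from (2.3). The bound on $T$ follows from $|u|^2e^{-c_0|u|/(2L)}\le CL^2$.

In the definition of $\nabla_R$ we may assume $|x|=\|x\|$. Then $|x+u|\ge|u|/2$ for all $u\in\Lambda$. By (2.3), the terms with $u\neq0$ sum to at most $CT(L)$. The term $u=0$, if present, is at most $CR^{6-d}$. ∎

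### 2.4 Selected paths

Give the edges of $G$ independent uniform labels in $[0,1]$, and call an edge $p$-open if its label is at most $p$. All $p_c$-open clusters are finite. If $0$ and $y$ are connected at level $p_c$, let $q$ be the least level at which they are connected. Let $\Gamma(0,y)$ be the first $q$-open path from $0$ to $y$ in some fixed enumeration. Define $\Gamma(z,y)$ by translation.

For $p\le p_c$ and $x\in\mathbb Z^d$, put
$$s_p(x)=\mathbb P\big(\Gamma(0,\pi x)\text{ exists, is $p$-open, and has displacement }x\big).$$
Then $s_p$ is increasing in $p$, and
$$s_p\le\tau_p,\qquad\sum_{x:\ \pi x=y}s_p(x)=\tau_{G,p}(y).\tag{2.6}$$

**Lemma 2.5 (Connections below scale $\ell$).** *There is $c_1>0$ such that, for $1\le L\le\ell$, all but at most $C(L/\ell)^2L^d$ points $x\in Q_{10L}$ satisfy $s_{p_L}(x)\ge c_1L^{2-d}$.*

*Proof.* The non-negative function $\tau_{p_L}-s_{p_L}$ has sum $\chi(p_L)-\chi_G(p_L)$. This is at most $CL^4\ell^{-2}$ by Lemmas 2.1(c) and 2.4. Take $c_1$ to be half the constant in (2.2). Each exceptional point then contributes at least $c_1L^{2-d}$ to the sum. ∎

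## 3 Proof of Theorem 1.1

We prove the following two propositions, the first subject to Theorem 1.5.

**Proposition 3.1 (Upper bound on the susceptibility).** *For every $\Lambda$, $\ \chi_G(p_c)\le C\ell^2$.*

**Proposition 3.2 (Upper bound on the critical point).** *If $\operatorname{rank}\Lambda\le d-2$, then $p_c(G)\le p_c+C\ell^{-2}$.*

Proposition 3.1 and Theorem 2.2(iii) show that $\chi_G(p_c+c\ell^{-2})<\infty$. Hence $p_c(G)\ge p_c+c\ell^{-2}$, and the two propositions imply Theorem 1.1.

### 3.1 Proof of Proposition 3.1: counting winding beads

By Theorem 2.2(iii), for $L\ge1$,
$$\chi_G(p_c)\ge L^2\quad\Longrightarrow\quad\chi_G(p_L)\asymp\chi(p_L)\asymp L^2.\tag{3.1}$$
We show that this cannot happen when $L/\ell$ is large. The first lemma gives a geometric constraint. Its part (a) is a case of Hutchcroft's hyperscaling inequality [20].

**Lemma 3.3 (Volume constraint).**

*(a) For every finite $U\subseteq G$, $\ \sum_{y\in U}\tau_{G,p_c}(y)\le C|U|^{1/3}$.*

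*(b) If $L\ge1$ and $\chi_G(p_c)\ge L^2$, then $n(L)\le CL^{d-6}$.*

*Proof.* (a) By Markov's inequality and Theorem 2.2(ii), the probability that some cluster contains at least $m$ points of $U$ is at most $C|U|m^{-3/2}$. Choose an integer $m\asymp|U|^{2/3}$ that makes this at most $1/2$.

Suppose that $|\mathcal C_G\cap U|\ge(2dj+1)m$, and take a spanning tree of $\mathcal C_G$ rooted at $0$. A minimal subtree of descendants with at least $m$ points of $U$ has at most $2dm$ of them. Remove such a subtree $j$ times. The part containing the root still has at least $m$ vertices. By the BK inequality,
$$\mathbb P_{p_c}\big(|\mathcal C_G\cap U|\ge(2dj+1)m\big)\le Cm^{-1/2}2^{-j},\qquad j\ge0.$$
Also $\mathbb E_{p_c}\min(|\mathcal C_G|,m)\le Cm^{1/2}$. Summing gives $\mathbb E_{p_c}|\mathcal C_G\cap U|\le Cm^{1/2}$.

(b) By (2.1), (2.3) and (3.1), there is a constant $D$ such that $U=\pi(Q_{DL})$ satisfies $\sum_{y\in U}\tau_{G,p_L}(y)\ge cL^2$. Part (a) gives $|U|\ge cL^6$. Every point of $U$ has at least $n(L)$ preimages in $Q_{(D+1)L}$, so $n(L)|U|\le CL^d$. ∎

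**Lemma 3.4 (Many winding beads).** *There are constants $r_0,t_0,c>0$ such that, if $r\ge r_0$, $L\ge\ell$, $\chi_G(p_c)\ge L^2$ and $T(L)\le t_0$, then*
$$\sum_{y\in G}\mathbb E_{p_L}W(0,y)\ge cL^4\ell^{-2}.$$

*Proof.* We work at $p=p_L$ and drop $p$ from the notation.

*Step 1: the weight of the cycles.* Let $\theta\in(0,1)$. For $u\in\Lambda$ with $0<|u|\le\theta\ell$, let $X_u$ be the set of $x\in\mathbb Z^d$ such that
$$2|u|\le|x|\le3|u|,\qquad\|x\|\ge\sqrt r,\qquad \min\{s(x),s(x+u)\}\ge c_1|u|^{2-d}.$$
At least $2|u|^d$ points satisfy the first condition. The second excludes at most $Cn(4|u|)r^{d/2}\le Cr^{-d/2}|u|^d$ of them. The third excludes at most $C\theta^2|u|^d$, by Lemma 2.5 at scale $|u|$ and the monotonicity of $s_p$.

Fix $\theta$ small and take $r_0$ large, so that $|X_u|\ge|u|^d$ and $\theta\ell\ge r$. Lemma 2.3 then gives
$$\sum_{0<|u|\le\theta\ell}\ \sum_{x\in X_u}s(x)s(x+u)\ge c\,b(\theta\ell)\ge c\ell^{-2}.\tag{3.2}$$

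*Step 2: four paths in distinct clusters.* Let $R$ be an integer to be chosen, and require $r_0\ge16R^2$. Put $a=Re_1$ and $S=\{0,e_1,\dots,2Re_1\}$, and use the same symbols for their images in $G$.

For $y,v,y'\in G$ with $\|v\|\ge\sqrt r$, let $F(y,v,y')$ be the event that there are open paths $\gamma_1,\dots,\gamma_4$, lying in four distinct clusters, such that:

- $\gamma_1$ joins $y$ to $S$, $\gamma_4$ joins $S+v$ to $y'$, and both $\gamma_2$ and $\gamma_3$ join $S$ to $S+v$;
- the paths meet $S\cup(S+v)$ only at the endpoints required to lie there;
- the cycle formed by $\gamma_2$, $\gamma_3$ and subsegments of $S$ and $S+v$ is non-contractible.

We claim that, for suitable $R,r_0,t_0$,
$$\sum_{y,v,y'}\mathbb P(F(y,v,y'))\ge cL^4\ell^{-2}.\tag{3.3}$$

Take four independent labelings, and in them the respective selected paths
$$\Gamma_1=\Gamma(0,y),\quad\Gamma_2=\Gamma(a,v+a),\quad\Gamma_3=\Gamma(2a,v+2a),\quad\Gamma_4=\Gamma(v,y').$$
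Let $\mathcal C_i$ be the $p$-open cluster of the starting point of $\Gamma_i$ in the $i$th labeling.

We splice the labelings into one configuration. For $i=1,\dots,4$ in turn, explore the cluster of the $i$th starting point, reading each unexamined edge from the $i$th labeling. Then sample the remaining edges independently. The result has law $\mathbb P_p$, and the vertices first discovered in round $i$ lie in $\mathcal C_i$. Suppose that each $\Gamma_i$ is $p$-open in its own labeling and that
$$\Gamma_j\cap\mathcal C_i=\varnothing\quad\text{for all }i<j.\tag{A}$$
Then the four paths are open in the spliced configuration and lie in distinct clusters.

Fix $u$ and $x\in X_u$, and let $v=\pi x$. Let $\mathcal D_{u,x}(y,y')$ be the event that the four paths exist and are $p$-open, and that $\Gamma_2$ and $\Gamma_3$ have displacements $x$ and $x+u$. Then
$$\sum_{y,y'}\mathbb P(\mathcal D_{u,x}(y,y'))=\chi_G^2\,s(x)s(x+u).\tag{3.4}$$
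Normalizing this sum defines a probability measure $\mathbf Q$ on $y$, $y'$ and the labelings. Under $\mathbf Q$, the four pairs $(\Gamma_i,\mathcal C_i)$ are independent.

Lift the paths from $0$, $a$, $2a$ and $x$, respectively, and put
$$Z_1=\{0\},\quad Z_2=\{a,a+x\},\quad Z_3=\{2a,2a+x+u\},\quad Z_4=\{x\}.$$
Our second condition is the following.

**(B)** For each $i$, among the segments $S+u'$ and $S+x+u'$ with $u'\in\Lambda$, the lift of $\Gamma_i$ meets only those that contain a point of $Z_i$.

If (A) and (B) hold, then $F(y,v,y')$ occurs in the spliced configuration. Indeed, subpaths of the $\Gamma_i$ have the first two required properties. By (B), the subpath of $\Gamma_2$ lifts to a path from $S$ to $S+x$, and that of $\Gamma_3$ lifts to a path from $S$ to $S+x+u$. So the cycle has displacement $\pm u$.

We now bound the $\mathbf Q$-probability that (A) or (B) fails. Let $f_i(w)=\sum_{z\in Z_i}\tau(w-z)$. For $w\in\mathbb Z^d$ and $y''\in G$,
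$$\mathbf Q(\text{the lift of }\Gamma_i\text{ visits }w)\le Cf_i(w),\qquad \mathbf Q(y''\in\mathcal C_i)\le C\sum_{w\in\mathbb Z^d} f_i(w)\tau_G(y''-\pi w),\tag{3.5}$$
with $C$ independent of $R$.

To prove the first bound, split the path at $w$ and apply the BK inequality and (2.1). For $i=2$ this gives
$$\frac{\tau(w-a)\,\tau(a+x-w)}{s(x)}.$$
One of the two arguments in the numerator has norm at least $|u|/2$, and $s(x)\ge c_1|u|^{2-d}$. So the ratio is at most $Cf_2(w)$. The case $i=3$ is the same. For $i=1,4$, summing over the free endpoint gives $f_i(w)\chi/\chi_G$, and (3.1) applies. For the second bound, add an edge-disjoint connection from $y''$ to a vertex of $\Gamma_i$ before applying the BK inequality.

If $z\in Z_i$ and $z'\in Z_j$ with $i\ne j$, then $\|z-z'\|\ge R$. Independence, (3.5) and (2.1) therefore give
$$\mathbf Q(\Gamma_j\cap\mathcal C_i\neq\varnothing)\le C\sum_{z\in Z_i,\,z'\in Z_j}\ \sum_{u'\in\Lambda}\tau^{*3}(z-z'+u')\le C\nabla_R(L).$$
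Every segment that (B) forbids for $\Gamma_i$ is at distance at least $\sqrt r/2$ from $Z_i$. Since $\tau\le\tau^{*3}$, the first bound in (3.5) shows that (B) fails with probability at most $CR\nabla_{\sqrt r/2}(L)$. By Lemma 2.4, the total failure probability is at most
$$CR^{6-d}+CR\big(r^{(6-d)/2}+t_0\big).$$
Fix $R$ large, and then $r_0$ large and $t_0$ small, so that this is at most $1/2$.

For fixed $(y,v,y')$, the events $\mathcal D_{u,x}(y,y')$ with $\pi x=v$ are disjoint, because they prescribe different displacements for the same two paths. Summing (3.4) and using (3.1) and (3.2) proves (3.3).

*Step 3: closing the cycle.* On $F(y,v,y')$, choose the paths $\gamma_i$ and modify the edges that have an endpoint in $S\cup(S+v)$. Open those that belong to one of the two segments or one of the four paths, and close the others. The non-contractible cycle is now open. Let $\mathcal B$ be its bead. There is an open path from $y$ to $y'$ that follows $\gamma_1$, $S$, $\gamma_2$, $S+v$ and $\gamma_4$. Hence $\mathcal B$ lies on the way from $y$ to $y'$.

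We check that the entry vertex of $\mathcal B$ lies in $S$. It comes no later than the start of $\gamma_2$, so this is clear if $y\in S$. Otherwise, let $Y$ be the set of vertices joined to $y$ by open paths avoiding both segments. This set is unchanged by the modification and is contained in the original cluster of $\gamma_1$. The other three paths were in different clusters. So the only open edge now leaving $Y$ is the last edge of $\gamma_1$. That edge is a bridge, and $\mathcal B\cap Y=\varnothing$, as required. In the same way, the exit vertex lies in $S+v$.

Let $E(y,v,y')$ be the event that some winding bead on the way from $y$ to $y'$ is entered in $S$ and left in $S+v$. We have changed at most $CR$ edges, and $p\in[p_c/2,p_c]$. Since $R$ is now a constant, $\mathbb P(E(y,v,y'))\ge c\,\mathbb P(F(y,v,y'))$.

There are $|S|$ choices for the entry vertex, and $|S|$ choices for $v$ given the exit vertex. By translation invariance,
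$$\sum_{y,v,y'}\mathbb P(E(y,v,y'))\le|S|^2\sum_y\mathbb EW(0,y).$$
Together with (3.3), this proves the lemma. ∎

*Proof of Proposition 3.1.* By Theorem 1.5, the sum in Lemma 3.4 is at most $\chi(p_L)\le CL^2$. So there is a constant $A\ge1$ such that the hypotheses of that lemma cannot all hold with $L=A\ell$.

Suppose that $\chi_G(p_c)\ge(M\ell)^2$ for some $M\ge A$. Lemma 3.3(b) gives $n(M\ell)\le C(M\ell)^{d-6}$. Both alternatives in Lemma 2.3(c) then lead to
$$n(\ell)\ell^{6-d}\le C(r^{6-d}+M^{-1}).$$
Split the sum defining $T(A\ell)$ at $|u|=\delta\ell$, where $\delta\in(0,1)$. By (2.5) and Lemma 2.3,
$$T(A\ell)\le(\delta\ell)^2b(\ell)+C(\delta\ell)^{6-d}n(A\ell)\le C\delta^2+C\delta^{6-d}A^d(r^{6-d}+M^{-1}).$$
Choose $\delta$ small, and then $M$ and $r_1\ge r_0$ large. For $r\ge r_1$ we get $T(A\ell)\le t_0$, so all the hypotheses of Lemma 3.4 hold with $L=A\ell$. This contradiction proves that $\chi_G(p_c)\le M^2\ell^2$ when $r\ge r_1$.

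If $r<r_1$, take $u\in\Lambda$ with $|u|=r$, and let $\Lambda'$ be generated by $r_1u$. The case just proved applies to $\Lambda'$, and $\ell(\Lambda')\le C$ by Lemma 2.3(b). Lemma 2.1(b) gives $\chi_G(p_c)\le C$. ∎

### 3.2 Proof of Proposition 3.2: a block construction

We may assume that $r$ is large, since otherwise $\ell$ is bounded and there is nothing to prove. We use three parameters, chosen in this order: a large $M$, a large integer $R$, and a small $\theta$. Put $L=\theta\ell$ and $a=Re_1$. Take $r$ large enough that $r\ge4R$ and $L\ge R$. In Steps 1–4, the constants do not depend on $M,R,\theta$.

The *enhanced model* consists of $p_L$-percolation on $G$ together with long edges $\{y,y+a\}$. The long edge at $y$ is open when $y$ is *marked*, and vertices are marked independently with a probability $\eta\asymp L^{-2}$. We show that this model percolates, and then remove the long edges. Their purpose is to start each new cluster at a distance from its parent.

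Write $g=\tau_{G,p_L}$. Let $\Pi:\mathbb R^d\to\mathbb R^2$ be the orthogonal projection onto a plane perpendicular to $\Lambda$, in orthonormal coordinates. It is well defined on $G$. A *site* is a pair of integers $(k,i)$ with $0\le i\le k$. Its *level* is $k$, its *successors* are $(k+1,i)$ and $(k+1,i+1)$, and its *cell* is
$$\{y\in G:\Pi y\in[kL,(k+1)L)\times[iL,(i+1)L)\}.$$

*Step 1: one generation.* For a constant $D$, the *territory* of $y$ is its open cluster inside the region $\{y':|\Pi(y'-y)|_2\le DL\}$. We claim that there are $D$ and $c_2>0$ such that, for $y$ in any cell and for either successor cell $\Delta$,
$$\mathbb E\,\#\{y'\text{ in the territory of }y:\ y'+a\in\Delta\}\ge c_2L^2.\tag{3.6}$$

The vector from $\Pi y$ to the center of the square defining $\Delta$ has length less than $2.2L$. Hence at least $cL^d$ points $x\in Q_{4L}$ satisfy $y+\pi x+a\in\Delta$. For small $\theta$, at least half of them have $s_{p_L}(x)\ge c_1L^{2-d}$, by Lemma 2.5.

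If a path from $y$ leaves the region, then its lift, translated to start at $0$, reaches norm $n=\lfloor DL/\sqrt d\rfloor$. By Lemma 2.1(a), the BK inequality and Theorem 2.2(iv), such a path with displacement $x$ is open with probability at most $C(n-4L)^{2-d}$. For large $D$ this is at most $c_1L^{2-d}/2$. Since a selected path has only one displacement, we may sum over $x$ to get (3.6).

Set
$$\eta=4/(c_2L^2),\qquad N=\lceil ML^2\rceil,\qquad K=\lceil2D\rceil+10.$$
Note that $\eta\sum_yg(y)\le C$.

*Step 2: a branching process inside the enhanced model.* Consider words $\lambda=(j,y_1,\dots,y_k)$ with $1\le j\le N$ and $y_i\in G$. Such a word has *generation* $k$ and *position* $x_\lambda=y_k+a$, with $x_\lambda=0$ when $k=0$. Order the words by generation, and within a generation by a fixed enumeration.

Attach to each word an independent copy of the enhanced model. Let $\mathcal T_\lambda$ be the territory of $x_\lambda$ in this copy, using only the edges of $G$. The *children* of $\lambda$ are the words $(\lambda,y)$ with $y\in\mathcal T_\lambda$ marked in this copy. For each child, use a fixed rule to choose an open path in $\mathcal T_\lambda$ from $x_\lambda$ to $y$. Starting from generation $0$, this defines a branching random walk.

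We select some of its particles as *seeds*, by the following recursive rules.

- All $N$ words of generation $0$ are seeds, and the site $(0,0)$ is *occupied*.
- A child of a seed $\lambda$ is *lost* if its path meets $\mathcal T_{\lambda'}$ for some seed $\lambda'<\lambda$ of generation at least $K$.
- A site of level $k+1$ is occupied if its cell contains at least $N$ children of generation-$k$ seeds that are not lost. The first $N$ of them are then its seeds.

Explore the territories of the seeds of generation at least $K$ in order, each in its own copy, and read the marks in these territories. Give each edge and each vertex of $G$ the first state read for it, and sample the remaining states independently. Each variable read is independent of everything read before. So the resulting configuration has the law of the enhanced model.

If a child of one of these seeds is not lost, then neither the edges of its path nor its mark were read by an earlier seed. It is therefore connected to its parent in this configuration. There are finitely many seeds of generation $K$. Thus the configuration has an infinite cluster whenever infinitely many sites are occupied.

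Call a site *bad* if it is occupied and, in one of its two successor cells, its seeds have fewer than $N$ children that are not lost. Along an oriented path from $(0,0)$ with no bad site, every site is occupied.

*Step 3: bad sites are unlikely.* Let $\mathcal F_j$ be generated by the copies attached to the words of generation less than $j$; it is trivial for $j\le0$. It determines the seeds up to generation $j$. We claim that, for a site $\sigma$ of level $k$,
$$\mathbb P(\sigma\text{ is bad}\mid\mathcal F_{k-K})\le \frac CM+CM\big(\nabla_R(L)+R^dL^{-2}\big).\tag{3.7}$$

First condition on $\mathcal F_k$, with $\sigma$ occupied. The number of children of its seeds in a given successor cell is a sum of $N$ independent variables. Its mean is at least $4N$, by (3.6). By Theorem 2.2(iii), its variance is at most $N(\eta\chi(p_L)+\eta^2\chi(p_L)^3)\le CNL^2$. So it is below $2N$ with probability at most $C/M$.

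It remains to bound the probability that the number $\Phi$ of lost children of the seeds of $\sigma$ exceeds $N$. We may assume $k\ge K$, since otherwise $\Phi=0$. Given the copies attached to all earlier words, the BK inequality shows that a seed $\lambda$ has on average at most
$$\eta\sum_yg(w-x_\lambda)g(y-w)\le Cg(w-x_\lambda)$$
children whose paths visit a given vertex $w$.

A seed $\lambda'$ whose region meets that of a seed of $\sigma$ has generation at least $k-K+2$ and belongs to a site at bounded distance from $\sigma$. Each generation moves $\Pi$ by at most $(D+1)L$. So all these seeds descend from the seeds of generation $k-K$ at a bounded, deterministic set of sites. Call the latter *roots*; there are at most $CN$ of them. Dropping the selection, we obtain
$$\mathbb E[\Phi\mid\mathcal F_{k-K}]\le C\,\mathbb E\Big[\sum_{\lambda\ne\lambda'}\ \sum_{w\in\mathcal T_{\lambda'}}g(w-x_\lambda)\ \Big|\ \mathcal F_{k-K}\Big].\tag{3.8}$$
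Here $\lambda$ runs over all descendants of the roots in generation $k$, and $\lambda'$ over those in generations $k-K+2,\dots,k$.

Put $\square=\sup_yg^{*4}(y)$, with convolution on $G$. A step from a parent at $x$ to a child at $x'$ has weight at most $\eta g(x'-x-a)$, and this kernel has total mass at most $C$. In bounding the supremum of a convolution, we may therefore keep the factors we need and discard each other step at the cost of a constant. We also use the tree-graph bound
$$\mathbb P(y,y'\in\mathcal T_\nu)\le\sum_zg(z-x_\nu)g(y-z)g(y'-z).\tag{3.9}$$
The pairs in (3.8) are of three kinds.

1. *The particles have different roots.* Keep two steps from the ancestry of $\lambda$, and the two factors $g$ that meet at $w$. Each pair of roots contributes at most $C\eta^2\square$. The total is at most $CN^2\eta^2\square$.

2. *They have a last common ancestor $\nu\neq\lambda'$.* Their lines pass through distinct children $(\nu,y)$ and $(\nu,y')$, whose marks give a factor $\eta^2$. Apply (3.9). For fixed $z$, the closed chain from $z$ through $y,x_\lambda,w,x_{\lambda'},y'$ and back has at least four factors $g$. With the two marks it contributes at most $C\eta^2\square$. The sum over $z$ gives a factor $CL^2$, and the expected number of choices of $\nu$ is at most $CN$. The total is at most $CN\eta\square$.

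3. *The particle $\lambda'$ is an ancestor of $\lambda$, through its child $(\lambda',y)$.* Apply (3.9) to $y$ and $w$. The mark at $y$ and the sum over $z$ together give a constant. If $\lambda=(\lambda',y)$, the closed chain through $z$ equals $g^{*3}(a)$, which is at most $\nabla_R(L)$ by (2.1). Otherwise it contains a further step and is at most $C\eta\square$. The total is at most $CN(\nabla_R(L)+\eta\square)$.

By (2.1) and Lemma 2.4, $g^{*3}\le C$ everywhere, and $g^{*3}(z)\le\nabla_R(L)$ when $\|z\|\ge R$. Hence
$$\square\le CR^d+CL^2\nabla_R(L).$$
Since $N\eta\le CM$, the right side of (3.8) is at most $CMN(\nabla_R(L)+R^dL^{-2})$. Markov's inequality proves (3.7).

*Step 4: survival.* The seeds of a site are determined by the seeds at nearby sites of lower level and by the copies attached to those seeds. Here "nearby" means within a distance that depends only on $D$. Iterating this at most $K+1$ times, we see that whether a site $\sigma$ of level $k$ is bad is determined by $\mathcal F_{k-K}$ and by the copies attached to words of generations $k-K,\dots,k$ positioned in cells within a bounded distance of $\sigma$. So there is a constant $K'$ such that, given $\mathcal F_{k-K}$, sites of level $k$ at mutual distances at least $K'$ are bad independently.

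Let $\delta$ be the right side of (3.7), and suppose $\delta<1$. In a finite set $U$ of sites, keep a largest class modulo $(K+1,K')$, and condition successively on its levels. This gives
$$\mathbb P(\text{all sites of }U\text{ are bad})\le\delta^{|U|/((K+1)K')}.$$
If $\delta$ is below a positive constant, the contour argument for oriented percolation [11, Section 10] gives, with positive probability, an infinite oriented path from $(0,0)$ with no bad site.

By Lemma 2.4,
$$\delta\le C/M+CM\big(R^{6-d}+\theta^2+R^dL^{-2}\big).$$
We make this small by choosing $M$, then $R$, then $\theta$, and finally the lower bound on $r$. So the enhanced model percolates.

*Step 5: removing the long edges.* We use a comparison of derivatives as in [1]. Let $f_n(p,\eta')$ be the probability, in the enhanced model with parameters $p$ and $\eta'$, that $0$ is connected to $\{y:\|y\|>n\}$. Take $p\ge p_c/2$ and $\eta'\le1/2$.

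Suppose that the long edge at $y$ is pivotal. Close it, and open the $R$ edges of the straight segment from $y$ to $y+a$ one at a time. At some stage one of these edges is pivotal. This modification has bounded cost, so Russo's formula gives $\partial_{\eta'}f_n\le C_R\,\partial_pf_n$ uniformly in $n$.

Integrating along a line, we get $f_n(p_L+C_R\eta,0)\ge f_n(p_L,\eta)$. Letting $n\to\infty$ yields
$$p_c(G)\le p_L+C_R\eta\le p_c+C\ell^{-2}.\qquad∎$$

## 4 Proof of Theorem 1.2

*Proof of (a).* We have $\chi_G(p)\le\min\{\chi(p),\chi_G(p_c)\}$. So the upper bound follows from Theorem 2.2(iii) and Proposition 3.1.

For the lower bound, take a small constant $\theta$. If $\theta\ell<1$, then $\chi_G\ge1$ suffices. Otherwise, for $p\le p_{\theta\ell}$, Lemma 2.4 gives $\chi(p)B(p)\le C\theta^2\le1/2$. Hence $\chi_G(p)\ge\chi(p)/2$ by Lemma 2.1(c). For $p\in[p_{\theta\ell},p_c]$, monotonicity gives $\chi_G(p)\ge c\ell^2$. ∎

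*Proof of (b).* At $p_c$, let $h(m)$ be the expected number of vertices of $\mathcal C_G$ at intrinsic distance greater than $m$ from $0$. Explore the intrinsic ball of radius $m$. Each such vertex is joined by unexamined edges to a vertex at distance exactly $m$. Therefore $h(m)\le\chi_G(p_c)(h(m-1)-h(m))$, and part (a) gives
$$h(m)\le C\ell^2e^{-cm/\ell^2}.$$

Given the $p_c$-open edges, a $p_c$-open path of length at most $m$ is $p_\ell$-open with probability at least $(p_\ell/p_c)^m\ge e^{-Cm/\ell^2}$. By (2.1) and (2.3), for $j\ge1$,
$$\sum_{\|y\|\ge j\ell}\tau_{G,p_c}(y)\le h(m)+e^{Cm/\ell^2}\sum_{|x|\ge j\ell}\tau_{p_\ell}(x)\le C\ell^2\big(e^{-cm/\ell^2}+e^{Cm/\ell^2-cj}\big).$$
With $m=\lceil\delta j\ell^2\rceil$ and $\delta$ a small constant, this is at most $C\ell^2e^{-cj}$. Hence $\sum_y\|y\|^2\tau_{G,p_c}(y)\le C\ell^4$.

For the lower bound we may assume that $\ell$ is large, since otherwise the neighbors of the origin suffice. As $G$ is infinite, $\Lambda$ lies in a hyperplane. So a fraction at least $c$ of the points $x\in Q_L$ satisfy $\|x\|\ge cL$. Apply Lemma 2.5 with $L=\theta\ell$ and $\theta$ small, and use (2.6). This gives $\sum_y\|y\|^2\tau_{G,p_c}(y)\ge c\ell^4$. Dividing both bounds by $\chi_G(p_c)\asymp\ell^2$ finishes the proof. ∎

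## 5 Proof of Theorems 1.3 and 1.4

### 5.1 Proof of Theorem 1.3: locality

Benjamini and Ellis [4, Theorem 1] proved that a connected graph whose balls of radius $3$ agree with those of $\mathbb Z^d$ admits a normal covering by $\mathbb Z^d$. Let $\varphi:\mathbb Z^d\to H$ be such a covering, with deck group $\mathcal N$. We first show that $\mathcal N$ consists of translations when $\rho$ is large.

The map $\varphi$ sends each ball of radius $\rho$ onto a ball of the same cardinality, so it is injective on such balls. Attach a square to every $4$-cycle in both graphs. Then $\varphi$ is a covering of square complexes, and the complex of $\mathbb Z^d$ is simply connected. So every automorphism of $H$ lifts. The lifts form a transitive subgroup $\mathcal A$ of $\operatorname{Aut}(\mathbb Z^d)$ that normalizes $\mathcal N$.

Vertex stabilizers in $\operatorname{Aut}(\mathbb Z^d)$ have order $q=2^dd!$. Hence $\mathcal A$ has index at most $q$ and contains the translations by $q!\,e_i$. Suppose that an element of $\mathcal N$ has linear part $J\ne I$. Its commutators with these translations lie in $\mathcal N$, and they are the translations by $q!(Je_i-e_i)$. One of them is non-trivial. This contradicts injectivity on balls once $\rho\ge2\,q!$.

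Thus $H=\mathbb Z^d/\Lambda$ with $\Lambda\neq\{0\}$. Since $p_c(H)<1$, the rank of $\Lambda$ is at most $d-2$. Injectivity on balls gives $r\ge\rho/d$, and the balls agree up to radius $\lfloor r/2\rfloor-1$. So $r\asymp\rho$.

Lemma 2.3(b) gives $\ell^{-2}\ge cr^{4-d}$. Summing the bound $n(L)\le C(L/r)^{d-2}$ over dyadic scales gives $b(\ell)\le Cr^{2-d}\ell^2$. Hence $\ell^4\ge cr^{d-2}$. Theorem 1.1 now yields both bounds. By (1.3), they are attained by the slabs with $k=d-1$ and $k=2$, respectively. ∎

### 5.2 Proof of Theorem 1.4: random graph asymptotics

Theorem 1.2(a) and Lemma 3.3(a) with $U=G$ give $\ell^2\le CV^{1/3}$. The rest uses the moment arguments of [7].

Let $Z_m$ be the number of vertices in clusters of size at least $m$. On $\{|\mathcal C_{\max}|\ge m\}$ we have $Z_m\ge m$. By Theorem 2.2(ii), (iii) and Proposition 3.1,
$$\mathbb P_{p_c}(|\mathcal C_{\max}|\ge m)\le\frac Vm\,\mathbb P_{p_c}(|\mathcal C_G|\ge m)\le CV\min\{m^{-3/2},\ell^6m^{-3}\}.$$
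Taking $m$ to be a multiple of $V^{2/3}$ proves (b), and also the tightness of $|\mathcal C_{\max}|V^{-2/3}$ in (a).

For the reciprocal, let $p\le p_c$ and $m=c\chi_G(p)^2$. For small $c$, Theorem 2.2(ii) gives $\mathbb E_p[|\mathcal C_G|;|\mathcal C_G|<m]\le\chi_G(p)/2$. The Cauchy–Schwarz inequality and Theorem 2.2(iii) then give
$$\mathbb E_pZ_m\ge \frac V{4\chi_G(p)}.$$
The BK inequality, applied to pairs of vertices in distinct clusters, gives $\operatorname{Var}_pZ_m\le V\chi_G(p)$. By monotonicity and Chebyshev's inequality,
$$\mathbb P_{p_c}\big(|\mathcal C_{\max}|<c\chi_G(p)^2\big)\le16\chi_G(p)^3/V.$$
In case (a), for every small $\delta>0$ and all large $V$, Theorem 1.2(a) and continuity provide $p\le p_c$ with $\chi_G(p)=\delta V^{1/3}$. Thus $\mathbb P_{p_c}(|\mathcal C_{\max}|<c\delta^2V^{2/3})\le16\delta^3$. ∎

## 6 Proof of Theorem 1.5

For $y\in G$, let $\mathcal H(y)\subseteq\pi^{-1}(y)$ be the set of displacements of open trails from $0$ to $y$. By (2.1),
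$$\sum_{y\in G}\mathbb E_p|\mathcal H(y)|=\sum_{x\in\mathbb Z^d}t_p(x)\le\chi(p).$$
It therefore suffices to show that
$$|\mathcal H(y)|\ge1+W(0,y)\qquad\text{whenever }0\leftrightarrow y.\tag{6.1}$$

Consider a winding bead on the way from $0$ to $y$. Let $z$ and $z'$ be its entry and exit vertices, and let $\gamma$ be a non-contractible cycle in it. The bead stays connected when any one edge is removed. By Menger's theorem it contains two edge-disjoint paths, one from $z$ and one from $z'$, each stopped on first reaching $\gamma$.

Join their endpoints by either arc of $\gamma$. If the endpoints coincide, use the empty arc and the whole cycle. We obtain two trails from $z$ to $z'$ inside the bead. Their displacements differ by plus or minus the displacement of $\gamma$, which is non-zero.

Now list all the beads on the way from $0$ to $y$. Let $A_i\subset\mathbb Z^d$ be the set of displacements of trails inside the $i$th bead from its entry to its exit. Each $A_i$ is non-empty, and $|A_i|\ge2$ when the bead is winding. Any choice of one trail in each bead, joined by the intervening bridges, is a trail from $0$ to $y$. So $\mathcal H(y)$ contains a translate of $A_1+A_2+\cdots$.

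Finite non-empty subsets of $\mathbb Z^d$ satisfy $|A+A'|\ge|A|+|A'|-1$, as one sees from the lexicographic order. Therefore
$$|\mathcal H(y)|\ge1+\sum_i(|A_i|-1)\ge1+W(0,y),$$
which is (6.1). ∎
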